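\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lm}{\lambda}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\lad}{lad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Plancherel growth at roots of unity]{The Plancherel growth process for Iwahori--Hecke algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $q$ is a primitive $e$-th root of unity, the Plancherel measure of the Iwahori--Hecke algebra $H_n(q)$ is the law of a random composition factor of the regular module. We prove that over $\C$ the corresponding growth process has the Logan--Shepp--Vershik--Kerov limit shape as soon as $e/\log n\to\infty$. The proof rests on the bound $(18n)^w$ for the decomposition numbers of a block of weight $w$, which we obtain from level--rank duality. For fixed $e$, over any field, this limit shape theorem fails and typical decomposition numbers are exponentially large. We also show that the largest simple module has dimension $\sqrt{n!}\exp(-o(n))$ exactly when $e\to\infty$, and we find its exponential rate at $q=-1$.
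\end{abstract}

\maketitle

\section{Introduction}

A Plancherel random representation of the symmetric group $S(n)$ is labelled by a Young diagram close to a universal curve \cite{LS,VK77}. Kerov \cite{Ke} described the growth of this diagram by a differential equation, and Strahov \cite{Str} carried the description over to the Iwahori--Hecke algebra $H_n(q)$ with $0<q<1$. For such $q$ the algebra is semisimple. Its simple modules have the same dimensions as those of $S(n)$, and only the trace is deformed.

The representation theory itself changes when $q$ is a root of unity. The Plancherel measure and the growth process still make sense, but no product formula is known for the dimensions of the simple modules or for the transition probabilities. The aim of this paper is to prove a limit shape theorem in this non-semisimple situation, and to show that some condition on the order of $q$ is necessary.

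\subsection{Background and remarks on related work}

\subsubsection{The Plancherel growth process}
Let $\Y_n$ be the set of Young diagrams with $n$ boxes, and let $f^\lm$ be the number of standard tableaux of shape $\lm$. The Plancherel measure is $M_n(\lm)=(f^\lm)^2/n!$. Write $\lm(s)$ for the profile of $\lm$, which has slopes $\pm1$ and equals $|s|$ for large $|s|$. Put $\omega_\lm(s)=\lm(s\sqrt n)/\sqrt n$. Under $M_n$ the function $\omega_\lm$ converges in probability, in the uniform norm $\|\cdot\|$, to
\[
\Omega(s)=\begin{cases}\frac2\pi\left(s\arcsin\frac s2+\sqrt{4-s^2}\right),&|s|\le2,\\ |s|,&|s|\ge2.\end{cases}
\]
The family $\Omega(s,t)=\sqrt t\,\Omega(s/\sqrt t)$ is the self-similar solution of Kerov's Burgers equation. The asymptotics of the deformed measure of \cite{Str} for a fixed real parameter were found by F\'eray and M\'eliot \cite{FM}.

\subsubsection{The modular Plancherel measure}
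Let $F$ be a field and $q\in F^\times$. Let $e\ge2$ be the least integer with $1+q+\dots+q^{e-1}=0$; we assume that it exists. There are two main cases. In the first, $F=\C$ and $q$ is a primitive $e$-th root of unity. In the second, $F$ has characteristic $p$ and $q=1$, so that $H_n=H_n(q)$ is the group algebra of $S(n)$ and $e=p$.

The simple modules $D^\mu$ are labelled by the $e$-regular diagrams, those with no $e$ rows of equal length. Let $d_{\lm\mu}$ be the multiplicity of $D^\mu$ in the Specht module $S^\lm$, and set
\begin{equation}\label{joint}
\PP_n(\lm,\mu)=\frac{f^\lm\,d_{\lm\mu}\dim D^\mu}{n!}.
\end{equation}
The first marginal of $\PP_n$ is $M_n$. The second marginal $M_n^\flat$ is the \emph{modular Plancherel measure}. It gives $\mu$ the fraction of the regular module that is occupied by composition factors $D^\mu$. Equivalently, $M_n^\flat(\mu)=\dim D^\mu\dim P^\mu/n!$, where $P^\mu$ is the projective cover of $D^\mu$. The \emph{modular Plancherel growth process} is the Markov chain $\emptyset=\mu^{(0)},\mu^{(1)},\dots$ with transition probabilities
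\begin{equation}\label{trans}
\mathsf p(\mu,\nu)=\frac{[\Ind_{H_n}^{H_{n+1}}D^\mu:D^\nu]\,\dim D^\nu}{(n+1)\dim D^\mu}.
\end{equation}
In the semisimple case this is the usual Plancherel growth process.

The closest earlier work is due to Rostam, who studied two features of $S^\lm$ that can be read off from a Plancherel random $\lm$. These are its block \cite{Ro1} and its $e$-regularisation $\lm^R$ \cite{Ro2}. The diagram $\lm^R$ labels one distinguished composition factor of $S^\lm$, and Rostam found its limit shape. We know of no earlier limit shape theorem for $M_n^\flat$ itself.

\subsubsection{Decomposition numbers and dimensions}
Over $\C$ the numbers $d_{\lm\mu}$ are values of parabolic Kazhdan--Lusztig polynomials \cite{LLT,Ar,VV}. This gives an algorithm but no useful estimate, and such polynomials can have exponentially large coefficients \cite{GLTV}. Scopes \cite{Sc} and Jost \cite{Jo} proved that the $d_{\lm\mu}$ are bounded in terms of $e$ and the weight of the block. The bound supplied by their reduction is much too large for our purpose.

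In characteristic zero the largest representation of $S(n)$ has dimension $\sqrt{n!}\exp(-\Theta(\sqrt n))$ \cite{VK85}; see \cite{AE} for recent progress. Work on modular dimensions has mostly concerned small modules, see \cite{KMT}.

\subsection{Statement of main results}

\subsubsection{The limit shape}
For $0<\delta\le2$ put $\varphi(\delta)=\delta^2/\log(4/\delta)$.

\begin{thm}\label{main}
Let $q\in\C$ be a primitive $e$-th root of unity. There are absolute constants $c,C>0$ such that for all $n,e\ge2$ and $0<\delta\le2$,
\begin{equation}\label{ldp}
M_n^\flat\{\mu:\|\omega_\mu-\Omega\|\ge\delta\}\le\exp\Big(-c\,n\,\varphi(\delta)+\frac ne\log(18n)+C\sqrt n\Big).
\end{equation}
Suppose that $e=e_n$ and $e_n/\log n\to\infty$. Then the following hold.

\textbf{Claim 1.} The growth process follows Kerov's self-similar solution:
\[
\max_{1\le m\le n}\ \sup_{s}\Big|\frac{\mu^{(m)}(s\sqrt n)}{\sqrt n}-\Omega\Big(s,\frac mn\Big)\Big|\longrightarrow0\quad\text{in probability}.
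\]

\textbf{Claim 2.} With $M_n^\flat$-probability tending to $1$ we have $\dim D^\mu=\sqrt{n!}\exp(-o(n))$.
\end{thm}

For $e=o(\sqrt n)$ a Plancherel random diagram has about $n/e$ hooks of length divisible by $e$, so the theorem reaches far from the semisimple case. Theorem \ref{transfer} below extends the method to the deformed measure of \cite{Str} and to the Schur--Weyl measures.

\subsubsection{A bound for decomposition numbers}
The main ingredient is the following estimate. Recall that $\lm\in\Y_n$ has \emph{weight} $w$ if its $e$-core has $n-ew$ boxes.

\begin{thm}\label{bound}
Let $q\in\C$ be a primitive $e$-th root of unity, and let $\lm\in\Y_n$ have weight $w\ge1$. Then for every $e$-regular $\mu$,
\[
d_{\lm\mu}\le(18n)^w\qquad\text{and}\qquad d_{\lm\mu}\le(18e^4w^2)^w .
\]
\end{thm}

The proof uses the level--rank duality conjectured by Chuang and Miyachi and established in \cite{SVV,RSVV}. It turns $d_{\lm\mu}$ into the Euler characteristic of a Koszul complex in only $w$ variables.

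\subsubsection{Fixed $e$}
For a box $u=(i,j)$ in row $i$ and column $j$, let $\lad(u)=(i-1)+(e-1)(j-1)$ be the number of its \emph{ladder}. Put $\mathsf m(\lm)=\sum_{u\in\lm}\lad(u)$. The regularisation $\lm^R$ is obtained by sliding the boxes of $\lm$ up their ladders, so $\mathsf m(\lm^R)=\mathsf m(\lm)$.

\begin{thm}\label{fixed}
Fix $e\ge2$. There is $c=c(e)>0$ such that the following hold over any field.

\textbf{Claim 1.} For large $n$, every $e$-regular $\mu\in\Y_n$ satisfies $\|\omega_\mu-\Omega\|\ge c$ and $\dim D^\mu\le\sqrt{n!}\exp(-cn)$.

\textbf{Claim 2.} With $\PP_n$-probability tending to $1$ we have $d_{\lm\mu}\ge\exp(cn)$.

\textbf{Claim 3.} With $\PP_n$-probability tending to $1$ we have $\mathsf m(\mu)-\mathsf m(\lm^R)\ge cn^{3/2}$.
\end{thm}

By Claim 3 the rescaled diagrams $\mu$ and $\lm^R$ have different first moments. In this sense Rostam's curve does not describe a typical composition factor. Claim 2 shows that exponentially large decomposition numbers are the rule for $S(n)$ in every fixed positive characteristic.

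\subsubsection{The largest simple modules}
Write $\mathsf d_n=\max_\mu\dim D^\mu$.

\begin{thm}\label{largest}
Let the field and the parameter depend on $n$ in any way. The following are equivalent:
\begin{enumerate}
\item $e_n\to\infty$;
\item $\mathsf d_n=\sqrt{n!}\exp(-o(n))$;
\item the rescaled diagrams of the largest simple modules converge uniformly to $\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}\label{minusone}
Let $u=1.7967\ldots$ be the positive root of $\coth u-1/u=1/2$. Put $E=\exp u$ and
\[
\gamma=\tfrac18\left(E+10E^{-1}-3E^{-3}\right)=0.9593\ldots
\]
For $F=\C$ and $q=-1$ we have $\mathsf d_n=\sqrt{n!}\,\gamma^{n/2}\exp\big(O(\sqrt n\log n)\big)$. The upper bound also holds for $S(n)$ in characteristic $2$.
\end{thm}

\subsubsection{What remains open}
We expect Claim 1 of Theorem \ref{main} to hold whenever $e\to\infty$, but our proof needs $e/\log n\to\infty$. It also needs characteristic zero, which enters only through Theorem \ref{bound}. For fixed $e$ we do not prove that $M_n^\flat$ has a limit shape.

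\section{Preliminaries}

\subsection{Specht modules and the growth process}
We use the labelling of Dipper and James, and the following standard facts \cite{Ma}.

(a) We have $\dim S^\lm=f^\lm$ and $d_{\mu\mu}=1$. If $d_{\lm\mu}\ne0$, then $\lm$ and $\mu$ have the same $e$-core, and $\lm\trianglelefteq\mu$ in the dominance order. In particular
\begin{equation}\label{trivial}
\dim D^\mu\le f^\mu\le\sqrt{n!},
\end{equation}
and $S^\kappa$ is simple if $\kappa$ is an $e$-core.

(b) In the Grothendieck group, $[H_n]=\sum_\lm f^\lm[S^\lm]$.

(c) For $\mathbf i\in(\Z/e\Z)^n$, the corresponding generalised eigenspace of the Jucys--Murphy elements defines an exact functor $V\mapsto V_{\mathbf i}$. The dimension of $S^\lm_{\mathbf i}$ is the number of standard tableaux of shape $\lm$ with residue sequence $\mathbf i$. Here the residue of the box $(i,j)$ is $j-i$ modulo $e$.

We also use the estimate $|\Y_n|\le\exp(3\sqrt n)$.

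\begin{prop}\label{law}
The state $\mu^{(n)}$ of the chain \eqref{trans} has law $M_n^\flat$.
\end{prop}

\begin{proof}
By (b), $M_n^\flat$ is characterised by $\sum_\mu M_n^\flat(\mu)[D^\mu]/\dim D^\mu=[H_n]/n!$. Induction is exact and takes $H_n$ to $H_{n+1}$. Applying it to this identity and dividing by $n+1$ gives $\sum_\mu M_n^\flat(\mu)\mathsf p(\mu,\nu)=M_{n+1}^\flat(\nu)$.
\end{proof}

\subsection{Beads and runners}
The points of the set $B(\lm)=\{\lm_i-i:i\ge1\}$ are called \emph{beads}, and the other integers are called \emph{holes}. At integer points,
\[
\lm(x)=x+2\,\#\{y\in B(\lm):y\ge x\}.
\]
The first hole is $-\ell(\lm)$, where $\ell(\lm)$ is the number of rows. The last bead is $\lm_1-1$.

For $0\le r<e$, the beads on the runner $r+e\Z$ are the points $e(\tau^r_i-i+b_r)+r$, $i\ge1$, for a unique integer $b_r$ and a unique diagram $\tau^r$. The charges $b_0,\dots,b_{e-1}$ encode the $e$-core. The tuple $\tau(\lm)=(\tau^0,\dots,\tau^{e-1})$ is the $e$-quotient, and its total size is the weight of $\lm$.

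\subsection{The hook integral}
For a profile $\omega$ put $g=\omega-\Omega$ and
\[
I(\omega)=\frac18\iint\Big(\frac{g(s)-g(s')}{s-s'}\Big)^2ds\,ds'+\int_{|s|>2}g(s)\arccosh\frac{|s|}2\,ds .
\]
Both terms are nonnegative. The formula of Vershik and Kerov (\cite{VK85}, see also \cite[Section 2]{Bu}) states that, uniformly in $\lm\in\Y_n$,
\begin{equation}\label{VK}
\log\frac{n!}{(f^\lm)^2}=nI(\omega_\lm)+\theta(\lm)+O(\log n),\qquad 0\le\theta(\lm)\le\sum_{u\in\lm}h(u)^{-2}.
\end{equation}
Here $h(u)$ is the hook length.

A hook of length $h$ corresponds to a hole $x$ and a bead $x+h$. The interval $[x,x+h]$ then contains a hole immediately followed by a bead, that is, a corner of $\lm$. There are at most $\sqrt{2n}$ corners, so there are at most $h\sqrt{2n}$ hooks of length $h$. Hence $\theta(\lm)=O(\sqrt n\log n)$.

\begin{lem}\label{coercive}
There are absolute constants $c,C>0$ such that for $n\ge2$ and $\lm\in\Y_n$, the inequality $\|\omega_\lm-\Omega\|\ge\delta$ implies $M_n(\lm)\le n^C\exp(-c\,n\,\varphi(\delta))$.
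\end{lem}

\begin{proof}
The function $g=\omega_\lm-\Omega$ is $2$-Lipschitz, with $\|g\|\le2$ and $\int|g|\le4$. Since $\varphi$ is increasing, we may assume that $\delta=\|g\|=|g(s_0)|$.

Let $a_j$ be the mean of $g$ over $A_j=[s_0+2^j\delta/8,\ s_0+2^{j+1}\delta/8]$. Then $|a_0|\ge\delta/2$, while $|a_J|\le\delta/4$ for $J=\lceil\log_2(128/\delta^2)\rceil$. For $s\in A_j$ and $s'\in A_{j+1}$ we have $(s-s')^2\le\frac92|A_j||A_{j+1}|$. Therefore
\[
(a_j-a_{j+1})^2\le\frac92\iint_{A_j\times A_{j+1}}\Big(\frac{g(s)-g(s')}{s-s'}\Big)^2ds\,ds'.
\]
Summing over $j<J$ and applying the Cauchy--Schwarz inequality gives $(\delta/4)^2\le36\,J\,I(\omega_\lm)$. Now use \eqref{VK}.
\end{proof}

\section{A bound for decomposition numbers}

\subsection{Characters in category $\mathcal O$}
Let $W$ be a finite complex reflection group acting on $\hh=\C^w$. Consider the category $\mathcal O$ of a rational Cherednik algebra of $W$ \cite{GGOR}. Each irreducible representation $\tau$ of $W$ gives a standard module $\Delta(\tau)=\C[\hh]\otimes\tau$, which has a simple quotient $L(\tau)$.

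The Euler element commutes with $W$ and acts on $S^j\hh^*\otimes\tau\subset\Delta(\tau)$ by a scalar $c_\tau+j$. Thus every object $V$ of $\mathcal O$ has a character $\ch V=\sum_az^a[V_a]$. Here $V_a$ is the generalised $a$-eigenspace, regarded as a representation of $W$. The character is additive on exact sequences.

\begin{lem}\label{koszul}
Write $[L(\sigma)]=\sum_\tau a_\tau[\Delta(\tau)]$. If $a_\tau\ne0$, then $k=c_\tau-c_\sigma$ is a nonnegative integer and
\[
|a_\tau|\le2^w\binom{k+w}{w}.
\]
\end{lem}

\begin{proof}
We have $\ch\Delta(\tau)=z^{c_\tau}[\tau]\sum_jz^j[S^j\hh^*]$. By exactness of the Koszul complex, the inverse of the last sum is $\sum_i(-z)^i[\Lambda^i\hh^*]$. Hence
\[
\sum_\tau a_\tau z^{c_\tau}[\tau]=\ch L(\sigma)\cdot\sum_{i=0}^w(-z)^i[\Lambda^i\hh^*].
\]
Compare the coefficients of $z^{c_\tau}[\tau]$. The only nonzero eigenspaces of $L(\sigma)$ are the spaces $L(\sigma)_{c_\sigma+j}$ with $j\ge0$, and each is a quotient of $S^j\hh^*\otimes\sigma$. So $k$ is a nonnegative integer and
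\[
|a_\tau|\le\sum_{i}\big[S^{k-i}\hh^*\otimes\Lambda^i\hh^*\otimes\sigma:\tau\big].
\]

For any representation $U$ of $W$, the multiplicity $[U\otimes\sigma:\tau]=[U^*\otimes\tau:\sigma]$ is at most $\dim U\dim\sigma/\dim\tau$ and also at most $\dim U\dim\tau/\dim\sigma$. It is therefore at most $\dim U$. Finally, $\dim S^{k-i}\hh^*\le\binom{k+w}{w}$ and $\sum_i\dim\Lambda^i\hh^*=2^w$.
\end{proof}

\subsection{Level--rank duality}
Let $\mathcal B\subset\Y_n$ be the set of diagrams with a given $e$-core, with charges $b_0,\dots,b_{e-1}$ and weight $w\ge1$. The map $\lm\mapsto\tau(\lm)$ identifies $\mathcal B$ with the set of irreducible representations of $W=G(e,1,w)=(\Z/e\Z)\wr S(w)$.

Consider the Cherednik algebra of $W$ with parameters $h=-1$ and $h_r=-b_r-r/e$. Up to an additive constant, its lowest Euler eigenvalues are (see \cite[Section 6.1]{Rou})
\begin{equation}\label{cfun}
c_\tau=-\sum_{r=0}^{e-1}\ \sum_{(i,j)\in\tau^r}\big(e(j-i+b_r)+r\big).
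\end{equation}
Conventions in the literature differ by a sign, a transposition, and the order of the components. This does not affect the numbers $|c_\tau-c_\sigma|$, which are all that we shall use.

\begin{thm}[\cite{Ar,Ug,RSVV}]\label{duality}
Let $q\in\C$ be a primitive $e$-th root of unity. For every $e$-regular $\mu\in\mathcal B$,
\[
[L(\tau(\mu))]=\sum_{\lm\in\mathcal B}\pm\,d_{\lm\mu}\,[\Delta(\tau(\lm))].
\]
\end{thm}

This is the level one case of the Chuang--Miyachi duality \cite{SVV,RSVV}, read in the Grothendieck group. It combines three published statements.

First, by Ariki's theorem \cite{Ar}, $d_{\lm\mu}=d_{\lm\mu}(1)$, where $\sum_\lm d_{\lm\mu}(v)|\lm\rangle$ is the canonical basis vector of \cite{LLT} in the Fock space of rank $e$ and level $1$. Each $d_{\lm\mu}(v)$ is a parabolic Kazhdan--Lusztig polynomial \cite{VV,Ug}. So it contains only even or only odd powers of $v$, and $d_{\lm\mu}(-1)=\pm d_{\lm\mu}$.

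Second, level--rank duality \cite{Ug} replaces $\lm$ by its $e$-quotient and $v$ by $-v^{-1}$. It turns this vector, up to signs, into a dual canonical basis vector of the Fock space of rank $1$, level $e$ and charge $(b_r)$.

Third, by Rouquier's conjecture, proved in \cite[Section 7]{RSVV}, the latter vector specialises to the class of a simple module in $\mathcal O$.

\begin{example}
Let $e=2$ and $n=4$, so that $W$ is dihedral of order $8$. The diagrams $(4)$, $(3,1)$, $(2,2)$, $(2,1^2)$, $(1^4)$ have $\dim\tau=1,1,2,1,1$. After a shift, they have $c_\tau=0,2,3,4,6$. The two columns of the matrix $d_{\lm\mu}(-1)$ are $(1,-1,0,-1,1)$ and $(0,1,-1,1,0)$. They give the graded dimensions
\[
\frac{1-z^2-z^4+z^6}{(1-z)^2}=(1+z)(1+z+z^2+z^3),\qquad\frac{z^2-2z^3+z^4}{(1-z)^2}=z^2 .
\]
\end{example}

\subsection{Proof of Theorem \ref{bound}}
We may assume that $\lm$ and $\mu$ lie in the same set $\mathcal B$. Let $\nu\in\mathcal B$, and let $(i,j)$ be a box of the $r$-th component of $\tau(\nu)$. The integer $e(j-i+b_r)+r$ lies weakly to the left of the $i$-th bead of runner $r$, counted from the right. It lies to the right of the $j$-th hole of that runner, counted from the left. Hence it belongs to $[-\ell(\nu),\nu_1]\subset[-n,n]$.

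By \eqref{cfun} it follows that $|c_{\tau(\lm)}-c_{\tau(\mu)}|\le2nw$. Theorem \ref{duality} and Lemma \ref{koszul} now give
\[
d_{\lm\mu}\le2^w\binom{(2n+1)w}{w}\le2^w\big(3(2n+1)\big)^w\le(18n)^w .
\]

By \cite{Sc,Jo}, every block of weight $w$ has the same decomposition matrix as a block of weight $w$ in some $H_{n'}$ with
\[
n'\le\tfrac14e^2(e-1)^2(w-1)^2+ew\le e^4w^2 .
\]
This gives the second bound. \qed

\section{The limit shape}

\subsection{Reduction of a measure}
In this section $F=\C$. For a probability measure $M$ on $\Y_n$, define its \emph{reduction} by
\[
M^\flat(\mu)=\sum_\lm M(\lm)\,\frac{d_{\lm\mu}\dim D^\mu}{f^\lm}.
\]
This is the law of a random composition factor, weighted by dimension, of an $M$-random Specht module.

\begin{defn}
The measure $M$ is \emph{monotone} if $M(\lm)/(f^\lm)^2$ is nondecreasing in the dominance order.
\end{defn}

\begin{example}
The Plancherel measure is monotone. So is the Schur--Weyl measure $f^\lm s_\lm(1^N)/N^n$, for which the ratio equals $\frac1{n!}\prod_{(i,j)\in\lm}\big(1+\frac{j-i}N\big)$.

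The deformed measure of \cite{Str} with parameter $0<Q<1$ is $f^\lm(1-Q)^ns_\lm(1,Q,Q^2,\dots)$, and it is monotone as well. Indeed, put $x_i=\lm_i+N-i$ and $a=-\frac12\log Q$. Up to a factor independent of $\lm\in\Y_n$,
\[
\frac{s_\lm(1,Q,\dots,Q^{N-1})}{s_\lm(1^N)}=\prod_{i<j}\frac{\sinh a(x_i-x_j)}{x_i-x_j}.
\]
The logarithm of the product is a symmetric convex function of $x$, so it is nondecreasing in the dominance order. Now let $N\to\infty$, using $s_\lm(1^N)/N^n\to f^\lm/n!$.
\end{example}

\begin{thm}\label{transfer}
If $M$ is monotone, then for every $e$-regular $\mu\in\Y_n$,
\[
M^\flat(\mu)\le(18n)^{n/e}\,|\Y_n|^{1/2}\,M(\mu)^{1/2}.
\]
\end{thm}

\begin{proof}
Put $R(\lm)=M(\lm)/(f^\lm)^2$. If $d_{\lm\mu}\ne0$, then $\lm\trianglelefteq\mu$, so $R(\lm)\le R(\mu)$. Together with \eqref{trivial} this gives
\[
\frac{M(\lm)}{f^\lm}\dim D^\mu=M(\lm)^{1/2}R(\lm)^{1/2}\dim D^\mu\le M(\lm)^{1/2}M(\mu)^{1/2}.
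\]
Every weight is at most $n/e$, and $d_{\lm\mu}\le1$ in weight zero. So $d_{\lm\mu}\le(18n)^{n/e}$ by Theorem \ref{bound}. It remains to note that $\sum_\lm M(\lm)^{1/2}\le|\Y_n|^{1/2}$.
\end{proof}

\begin{cor}
Consider a sequence of monotone measures on $\Y_n$ and a curve $\omega$. Suppose that for every $\delta>0$ the probability of $\|\omega_\lm-\omega\|\ge\delta$ is exponentially small in $n$. If $e_n/\log n\to\infty$, then the reductions also have the limit shape $\omega$.
\end{cor}

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{transfer} to $M_n$ and insert Lemma \ref{coercive}. Summing over the diagrams $\mu$ with $\|\omega_\mu-\Omega\|\ge\delta$ gives \eqref{ldp}.

For Claim 1, fix $0<\delta\le2$. The supremum over $s$ equals $\sqrt{m/n}\,\|\omega_{\mu^{(m)}}-\Omega\|$. This is less than $\delta$ when $m<\delta^2n/4$. For $\delta^2n/4\le m\le n$, Proposition \ref{law} and \eqref{ldp} bound the probability that it exceeds $\delta$ by
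\[
\exp\Big(-m\Big(c\,\varphi(\delta)-\frac{\log(18n)}{e_n}\Big)+C\sqrt n\Big).
\]
These bounds are exponentially small in $n$, uniformly in $m$, so their sum tends to zero.

For Claim 2, formula \eqref{joint} and Theorem \ref{bound} give, for any $K>0$,
\[
M_n^\flat\{\mu:\dim D^\mu\le\sqrt{n!}/K\}\le|\Y_n|^2(18n)^{n/e}/K .
\]
Take $K=(18n)^{n/e}\exp(7\sqrt n)=\exp(o(n))$. The matching upper bound on $\dim D^\mu$ is \eqref{trivial}. \qed

\section{The case of fixed $e$}

\subsection{Ladders and reverse plane partitions}
In this section the field is arbitrary. The next lemma uses the ladder tableaux of Lascoux, Leclerc and Thibon \cite{LLT}.

\begin{lem}\label{rpp}
If $d_{\lm\mu}\ne0$, then $k=(\mathsf m(\mu)-\mathsf m(\lm))/e$ is a nonnegative integer and
\[
d_{\lm\mu}\le\exp\Big(\pi\sqrt{2k\,\ell(\lm)/3}\Big).
\]
\end{lem}

\begin{proof}
Let $a_l$ be the number of boxes of $\mu$ on ladder $l$, and put $A=\prod_la_l!$. Every box on ladder $l$ has residue $-l$. Let $\mathbf i$ be the sequence in which $0$ is repeated $a_0$ times, then $-1$ is repeated $a_1$ times, and so on.

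Boxes of equal residue are never adjacent. So fact (c) gives $\dim S^\lm_{\mathbf i}=AK_{\lm\mu}$, where $K_{\lm\mu}$ counts the fillings $T$ of $\lm$ with the following properties:
\begin{itemize}
\item the entry $l$ occurs $a_l$ times;
\item the entries increase strictly along rows and columns;
\item $T(u)\equiv\lad(u)\pmod e$ for every box $u$.
\end{itemize}
By \cite[Section 6]{LLT}, $K_{\mu\mu}=1$, and $K_{\nu\mu}=0$ unless $\nu\trianglelefteq\mu$. The composition factors of $S^\mu$ other than $D^\mu$ are modules $D^\nu$ with $\nu\vartriangleright\mu$, so they have zero $\mathbf i$-eigenspace. Hence $\dim D^\mu_{\mathbf i}=A$, and therefore $d_{\lm\mu}\le K_{\lm\mu}$.

By the congruence, $T$ increases by at least $e-1$ at each step along a row. It increases by at least $1$ at each step down a column. Thus $(T-\lad)/e$ is a reverse plane partition of shape $\lm$ and size $k$.

Reverse plane partitions of shape $\lm$ have the generating function $\prod_{u\in\lm}(1-z^{h(u)})^{-1}$ \cite[Theorem 7.22.1]{St}. The hook lengths within one row are distinct. Taking $z=\exp(-x)$ with $x>0$, we obtain
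\[
K_{\lm\mu}\le z^{-k}\prod_{h\ge1}(1-z^h)^{-\ell(\lm)}\le\exp\Big(kx+\frac{\pi^2\ell(\lm)}{6x}\Big).
\]
Now minimise over $x$.
\end{proof}

\subsection{Proof of Theorem \ref{fixed}}
If $\mu$ is $e$-regular, there are no $e$ consecutive beads to the right of $-\ell(\mu)$. Hence
\begin{equation}\label{slope}
\mu(x)-\mu(x')\le(1-2/e)(x'-x)+2e\qquad\text{for }-\ell(\mu)\le x\le x'.
\end{equation}
On the other hand, $\Omega'(s)=\frac2\pi\arcsin\frac s2<-(1-2/e)$ for $-2<s<-2\cos(\pi/e)$. Fix $s_1<s_2$ in this interval, and put
\[
\eta=\min\big\{\Omega(s_1)-|s_1|,\ \Omega(s_1)-\Omega(s_2)-(1-2/e)(s_2-s_1)\big\}>0 .
\]

Suppose that $\|\omega_\mu-\Omega\|<\eta/3$. Then $\omega_\mu(s_1)>|s_1|$, so $s_1\sqrt n>-\ell(\mu)$. For large $n$ the points $x=s_1\sqrt n$ and $x'=s_2\sqrt n$ then violate \eqref{slope}. Therefore $\|\omega_\mu-\Omega\|\ge\eta/3$. Lemma \ref{coercive} and \eqref{trivial} give $\dim D^\mu\le\sqrt{n!}\exp(-c_1n)$ with $c_1=c_1(e)>0$. This proves Claim 1.

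By \eqref{joint} and Claim 1,
\[
\PP_n\{d_{\lm\mu}\le K\}\le|\Y_n|^2K\exp(-c_1n).
\]
Taking $K=\exp(c_1n/2)$ proves Claim 2.

Finally, $\ell(\lm)\le3\sqrt n$ with probability tending to $1$ \cite{VK85}. On this event and the event of Claim 2, Lemma \ref{rpp} gives $c_1n/2\le\pi(2k\sqrt n)^{1/2}$. Hence $k\ge c_1^2n^{3/2}/(8\pi^2)$, which proves Claim 3. \qed

\section{The largest simple modules}

For a fixed field and parameter, $\mathsf d_n$ is nondecreasing in $n$. Indeed, $H_n$ is free over $H_m$ for $m\le n$. So every simple $H_m$-module is a composition factor of the restriction of some simple $H_n$-module.

\subsection{Proof of Theorem \ref{largest}}
The implication (2)$\Rightarrow$(3) follows from \eqref{trivial} and Lemma \ref{coercive}. The implication (3)$\Rightarrow$(1) follows from Claim 1 of Theorem \ref{fixed}. To prove (1)$\Rightarrow$(2) we construct an $e$-core close to $\Omega$.

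Put $K=\min(e,\lfloor n^{1/4}\rfloor)$, so that $K\to\infty$. Cut $\{0,\dots,e-1\}$ into intervals whose lengths lie between $K$ and $2K$. To the points $x$ of an interval of length $L$ assign generic thresholds $u_x$, one in each of the intervals $(\frac{j-1}L,\frac jL)$, $1\le j\le L$. Extend the intervals and the thresholds to $\Z$ with period $e$.

The function $\rho=(1-\Omega')/2$ decreases from $1$ to $0$ on $[-2,2]$. For $\sqrt n/2\le t\le2\sqrt n$ let
\[
B_t=\{x\in\Z:\rho(x/t)>u_x\}.
\]
If $x\in B_t$, then $x-e\in B_t$. So $B_t$ is a translate of $B(\kappa_t)$ for an $e$-core $\kappa_t$.

On an interval of length $L$, the number of points of $B_t$ differs from $\sum_x\rho(x/t)$ by at most $1$ plus $L$ times the oscillation of $\rho(x/t)$ on that interval. Only $O(\sqrt n/K)$ intervals meet $[-2t,2t]$, and the others contribute no error. Consequently, uniformly in $x$,
\[
x+2\,\#\{y\in B_t:y\ge x\}=t\,\Omega(x/t)+O(\sqrt n/K+K)=t\,\Omega(x/t)+O(\sqrt n/K).
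\]
Letting $x\to-\infty$ shows that $B_t$ and $B(\kappa_t)$ differ by a translation of size $O(\sqrt n/K)$. So the profile of $\kappa_t$ is also within $O(\sqrt n/K)$ of $t\,\Omega(x/t)$, and $|\kappa_t|=t^2+O(n/K)$.

Since the thresholds are generic, $B_t$ changes by one point at a time as $t$ varies. Each change alters $|\kappa_t|$ by $O(\sqrt n)$. We can therefore choose $t$ so that $\kappa=\kappa_t$ has size $m\le n$ with $n-m=O(\sqrt n)$.

The function $g=\omega_\kappa-\Omega$ is then $2$-Lipschitz, is supported in $[-3,3]$ for large $n$, and satisfies $\|g\|=O(1/K)$. Its difference quotients are at most $\min(2,2\|g\|/|s-s'|)$ in absolute value, so $I(\omega_\kappa)=O(1/K)$. The module $S^\kappa$ is simple, and \eqref{VK} gives
\[
\mathsf d_n\ge f^\kappa\ge\sqrt{n!}\,\exp\big(-O(n/K)-O(\sqrt n\log n)\big).
\]
This proves (2). \qed

\subsection{The variational problem for $e=2$}
For a compactly supported function $\rho:[0,\infty)\to[0,\frac12]$ put
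\[
\mathcal F(\rho)=\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy-2\int(x\log x-x)\rho(x)\,dx .
\]

\begin{prop}\label{variational}
There is such a function $\rho_*$ with $\mathcal F(\rho_*)=\int x\rho_*-\frac12(\int\rho_*)^2=\gamma$. Moreover, $\mathcal F(\rho)\le\gamma$ whenever $\int\rho\le\sqrt{2\gamma}$.
\end{prop}

\begin{proof}
\emph{The density.} The map $z=E^{-1/2}(\zeta+E)(\zeta+E^{-1})/\zeta$ sends $\{|\zeta|>1\}$ conformally onto the complement of $[\alpha,\beta]$. Here $\alpha,\beta=E^{-1/2}(E+E^{-1}\mp2)$. It sends $[-E,-1]$ to $[0,\alpha]$. The function
\[
G(z)=\tfrac12\log(1+E/\zeta)+\tfrac32\log\big(1+1/(E\zeta)\big)
\]
is holomorphic off $[0,\beta]$ and vanishes at infinity. It is the Cauchy transform of $\rho_*(x)=-\pi^{-1}\operatorname{Im}G(x+i0)$.

We have $\rho_*=\frac12$ on $(0,\alpha)$. At the point of $[\alpha,\beta]$ with $\zeta=\exp(i\vartheta)$ we have $\pi\rho_*=\vartheta/2+\arg(1+\zeta/E)$. This increases from $0$ to $\pi/2$ on $0\le\vartheta\le\pi$, because $E>3$. Expanding $G$ at infinity gives
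\[
k_*:=\int\rho_*=\tfrac12E^{-1/2}(E+3E^{-1}),\qquad\int x\rho_*-\tfrac12k_*^2=\gamma .
\]
Numerically, $E=6.030\ldots$, $\beta=3.337\ldots$ and $k_*=1.329\ldots$, so that $\sqrt{2\gamma}-k_*<0.06$.

\emph{The potential.} Let $U(x)=2\int\log|x-y|\rho_*(y)\,dy-2(x\log x-x)$. Then $U'=-2V$, where
\[
V=\operatorname{Re}(\log z-G)=\log|\zeta|+\tfrac12\log\Big|\frac{\zeta+E}{1+E\zeta}\Big|.
\]
Thus $V=0$ on $[\alpha,\beta]$.

On $(0,\alpha)$ write $\zeta=-\exp y$ with $0<y<u$. Then
\[
x=2E^{-1/2}(\cosh u-\cosh y),\qquad\frac{dV}{dy}=1-\frac{\sinh u}{2(\cosh u-\cosh y)}.
\]
Integration by parts shows that $\int_0^\alpha V\,dx$ is a multiple of $u\cosh u-\sinh u-\frac u2\sinh u$. This vanishes by the choice of $u$, so $U(\alpha)=U(0)$. By antisymmetry of the kernel $1/(x-y)$,
\[
\tfrac12\big(U(\alpha)-U(0)\big)=\int U'\rho_*=-2\int\rho_*\log x=-U(0).
\]
Hence $U=0$ at $0$ and on $[\alpha,\beta]$.

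As a function of $y$, $V$ is concave, vanishes at $y=0$, and tends to $-\infty$ as $y\to u$. So $U$ first increases and then decreases on $[0,\alpha]$, and therefore $U\ge0$ there.

For $x>\beta$ we have $V\ge\frac12\log\zeta>0$, so $U\le0$. For $x\ge3.5$ we have $\zeta>1.85$, so $V>0.3$ and $U(x)\le-0.6(x-3.5)$.

\emph{The value.} Symmetrising the kernel $x/(x-y)$ gives $\int xU'\rho_*=k_*^2-2\int\rho_*\,x\log x$. The left side equals $\frac12\int_0^\alpha xU'=-\int U\rho_*$. Substituting this into
\[
\mathcal F(\rho_*)=\tfrac12\int U\rho_*-\int(x\log x-x)\rho_*
\]
gives $\mathcal F(\rho_*)=\int x\rho_*-\frac12k_*^2=\gamma$.

\emph{The inequality.} Put $\sigma=\rho-\rho_*$ and $m=\int\sigma<0.06$. The logarithmic potential $\psi$ of the arcsine law on $[0,4]$ vanishes on $[0,4]$. For $x>4$ it equals $\arccosh(x/2-1)\le\sqrt{x-4}\le x-3.5$.

Subtract $m$ times the arcsine law from $\sigma$. The logarithmic kernel is negative definite on measures of mass zero, so
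\[
\iint\log|x-y|\,\sigma(x)\sigma(y)\,dx\,dy\le2m\int\psi\sigma .
\]
We have $U\sigma\le0$ everywhere, and $\sigma=\rho$ on $(4,\infty)$. Therefore
\[
\mathcal F(\rho)-\gamma=\int U\sigma+\iint\log|x-y|\,\sigma(x)\sigma(y)\,dx\,dy\le\int_4^\infty(U+2m\psi)\rho\le0 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{minusone}}
A $2$-regular diagram $\mu$ with at most $n$ boxes has $k\le\sqrt{2n}$ rows, of distinct lengths. The integers $x_i=\mu_i+k-i$, $1\le i\le k$, are positive and at least $2$ apart.

For $t$ of order $\sqrt n$, let $\rho_\mu$ be equal to $\frac12$ on the intervals $[(x_i-1)/t,(x_i+1)/t]$ and to $0$ elsewhere. Its mass is $k/t$. Frobenius' formula $f^\mu/|\mu|!=\prod_{i<j}(x_i-x_j)/\prod_ix_i!$ and Stirling's formula give
\begin{equation}\label{gas}
2\log\frac{t^{|\mu|}f^\mu}{|\mu|!}=t^2\mathcal F(\rho_\mu)+O(\sqrt n\log n).
\end{equation}
Indeed, replacing the points $x_i$ by intervals, and applying Stirling's formula, each cost $O(\log n)$ per row.

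For the upper bound take $|\mu|=n$ and $t^2=n/\gamma$. Then $\int\rho_\mu\le\sqrt{2\gamma}$. Proposition \ref{variational} and \eqref{gas} give
\[
(f^\mu)^2\le n!\,\gamma^n\exp\big(O(\sqrt n\log n)\big).
\]
By \eqref{trivial} this bounds $\mathsf d_n$ over every field with $e=2$.

For the lower bound take $t^2=n/\gamma-C\sqrt n$, with $C$ a large constant. For $0\le j<\lfloor tk_*\rfloor$ define $y_j\in[0,t\beta]$ by $t\int_0^{y_j/t}\rho_*=j$. These points are at least $2$ apart, so the odd integers $2\lfloor y_j/2\rfloor+1$ are distinct. Take them as the numbers $x_i$ of a diagram $\mu$.

The functions $\rho_\mu$ and $\rho_*$ are bounded and have bounded supports, and their primitives differ by $O(1/t)$. So the logarithmic potential of their difference is $O(t^{-1}\log t)$ on these supports. It follows that
\[
\mathcal F(\rho_\mu)=\gamma+O(t^{-1}\log t),\qquad|\mu|=\gamma t^2+O(t).
\]
If $C$ is large, then $|\mu|\le n$ and $n-|\mu|=O(\sqrt n)$.

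All the $x_i$ have the same parity, so all hook lengths in any one column of $\mu$ have the same parity. By the Carter criterion of James and Mathas \cite{JM}, the module $S^\mu$ is simple for $q=-1$ over $\C$. Hence $\mathsf d_n\ge f^\mu$, and \eqref{gas} gives the required lower bound. \qed

\end{document}
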